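\documentclass[12pt]{amsart}
\usepackage{amssymb,dsfont,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ot}{\otimes}
\renewcommand{\Vec}{\mathsf{Vec}}
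\newcommand{\Ver}{\mathsf{Ver}}
\renewcommand{\k}{\mathbf{k}}

\begin{document}

\title{The Benson--Etingof categories as categories of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benson and Etingof on the existence and structure of a chain $\Vec=\C_0\subset\C_1\subset\cdots$ of finite symmetric tensor categories in characteristic $2$. We define $\C_{2n}$ as the category of bimodules over the endomorphism algebra of the $n$-th Steinberg module, taken inside a quotient of the category of tilting modules for $SL_2$. The description of $\C_{2n+1}$ by a triangular Hopf algebra in $\C_{2n}$ then comes from the action of the Lie algebra $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Deligne \cite{De}, a symmetric tensor category of moderate growth over an algebraically closed field of characteristic zero consists of representations of an affine supergroup scheme. In positive characteristic, super vector spaces must be replaced by a larger base category. In characteristic $2$ the first sign of this was a category $\C_1$ described by Venkatesh \cite{Ven}, and Ostrik then found a larger one, $\C_2$. Benson and Etingof \cite{BE} extended these examples to an infinite chain
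\[ \Vec=\C_0\subset\C_1\subset\C_2\subset\cdots, \]
no member of which has a symmetric tensor functor to its predecessor. The categories $\C_{2n}$ and $\C_{2n+1}$ are now also called $\Ver_{2^{n+1}}$ and $\Ver_{2^{n+2}}^+$. It has recently been shown that every finite symmetric tensor category in characteristic $2$ maps to one of them \cite{CF,OAI}.

The construction in \cite{BE} is inductive. Its hard step is the tensor structure on $\C_{2n+2}$, which is obtained either from the associator of Davydov and Runkel \cite{DR} or from the obstruction theory of \cite{ENO} and its extensions. The connection with tilting modules for $SL_2$ is made afterwards, by a universal property and a count of invariants.

A second approach, valid in every positive characteristic, is due to Benson, Etingof and Ostrik \cite{BEO} and independently to Coulembier \cite{Co}. They observed that a Steinberg module splits all morphisms in a quotient of the tilting category. They deduced that this quotient has an abelian envelope, using complexes of projectives in \cite{BEO} and sheaves in \cite{Co}. The general theory was extended by Stroi\'nski \cite{St}, and Flake, Laugwitz and Posur \cite{FLP} simplified the construction of \cite{BEO} by means of finitely presented functors. Newton \cite{Ne}, starting from the existence of the envelope, shortened much of the structure theory. He enlarged the tilting category to one on which the Frobenius twist is defined, and obtained from it the embeddings, the simple objects and the exterior powers. For the description of $\C_{2n+1}$ by a Hopf algebra, we know of no proof besides that of \cite{BE}.

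Our aim is to prove the whole of the main theorem of \cite{BE} directly. There are two new steps. The first replaces the theory of abelian envelopes. If an object $S$ splits all morphisms of a rigid category, then the bimodules over $S\ot S^*$ \emph{in that same category} already form an abelian category. Their tensor product is the ordinary tensor product of bimodules, so there is no associator or unit object to construct. The second step identifies the Hopf algebra. In characteristic $2$, the Lie algebra $\mathfrak{sl}_2$ acts on modules with even weights through an exterior algebra on two generators. This action passes to $\C_{2n+1}$, and a calculation in an eight-dimensional space shows that it gives the required equivalence. Apart from generalities on tensor categories, we use only four standard facts about $SL_2$.

The other ingredients are borrowed, although we prove what we use. The splitting argument in Lemma \ref{split} is that of \cite{BEO,Co}, and the complex \eqref{bar} plays a central role in \cite{Co}. The enlarged tilting category, the exactness of the functor defined on it, and the use of the Frobenius twist to produce the embeddings are Newton's ideas. Passing to bimodules is the usual Morita theory of tensor categories \cite[Chapter 7]{EGNO}. For additive categories, bicomodules over a coalgebra are used in a related way by Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang \cite[Section 5]{MMMTZ}.

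Section 2 fixes notation and states the theorem. Section 3 contains the proof and ends with two remarks.

\section{The main theorem}

We follow the terminology of \cite{EGNO}. The ground field $\k$ is algebraically closed of characteristic $2$. Functors are $\k$-linear, and a tensor functor is an exact monoidal functor. We write $s$ for the symmetry. The \emph{Frobenius twist} of an object $X$ of a symmetric tensor category is
\[ X^{(1)}=\Ker(1+s)/\operatorname{Im}(1+s),\qquad 1+s\in\End(X\ot X). \]
It commutes with direct sums and with symmetric tensor functors. The \emph{exterior algebra} $\wedge X$ is the quotient of the tensor algebra of $X$ by the ideal generated by $\Ker(1+s)$, with $X$ primitive.

Let $G=SL_2(\k)$, let $V$ be its natural module, and let $T_m$ be the indecomposable tilting module of highest weight $m$. Let $\I_n$ consist of the direct sums of the $T_m$ with $m\ge 2^n-1$. We write $\T_{n,2}$ for the category of tilting modules modulo the morphisms which factor through $\I_n$.

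Finally, $\Ver_N(K)$ denotes the Verlinde category of quantum $SL_2$ in characteristic zero \cite[8.18.2]{EGNO}. Its simple objects have Frobenius--Perron dimensions $\sin(j\pi/N)/\sin(\pi/N)$ for $0<j<N$, and those with $j$ odd span its even part $\Ver_N^+(K)$.

\begin{theorem}[{\cite[Theorem 2.1]{BE}}]\label{main}
There are finite symmetric tensor categories $\Vec=\C_0\subset\C_1\subset\cdots$ over $\k$, linked by fully faithful symmetric tensor functors, and objects $X_n\in\C_{2n}$ with $X_0=0$, such that the following hold for all $n\ge0$.

(i) $\T_{n+1,2}$ is a full rigid monoidal Karoubian subcategory of $\C_{2n}$, and generates it.

(ii) No symmetric tensor functor $\C_{n+1}\to\C_n$ exists, and no tensor functor $\C_{2n+2}\to\C_{2n+1}$ exists.

(iii) For $n\ge1$ the object $X_n$ is simple and self-dual. Put $A_n=\wedge X_n$ for $n\ge1$ and $A_0=\wedge\one$; this is a commutative and cocommutative Hopf algebra in $\C_{2n}$. Then $\C_{2n+1}$ is the tensor category of $A_n$-modules in $\C_{2n}$, with symmetry given by a nontrivial triangular structure on $A_n$. The forgetful functor $F_n\colon\C_{2n+1}\to\C_{2n}$ is a non-symmetric tensor functor, and the two categories have the same simple objects.

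(iv) The Frobenius--Perron dimensions are
\begin{align*}
\FPdim\C_{2n}&=\FPdim\Ver_{2^{n+1}}(K)=2^n/\sin^2(\pi/2^{n+1}),\\
\FPdim\C_{2n+1}&=\FPdim\Ver^+_{2^{n+2}}(K)=2^n/\sin^2(\pi/2^{n+2}).
\end{align*}

(v) Every simple object of $\C_n$ is self-dual.

(vi) For $n\ge1$, the relation $X_n^2=2+X_{n-1}$ holds in $\Gr(\C_{2n})$. Also $\dim X_n=0$, and $\FPdim X_n=2\cos(\pi/2^{n+1})$, which is the $n$-fold radical $\sqrt{2+\sqrt{2+\cdots+\sqrt2}}$.

(vii) As an object, $A_n=\one\oplus X_n\oplus\one$, and the product $X_n\ot X_n\to\one$ is the evaluation map for a self-duality of $X_n$. Thus $\FPdim A_n=2+2\cos(\pi/2^{n+1})=4\cos^2(\pi/2^{n+2})$.

(viii) Each simple object of $\C_{2n+1}$ is a composition factor of the projective cover of $\one$. In particular, $\C_{2n+1}$ is an indecomposable abelian category.

(ix) There is a decomposition $\C_{2n+2}=\C_{2n+1}\oplus\M_n$, and an equivalence of $\C_{2n+1}$-bimodule categories $\C_{2n}\simeq\M_n$ taking $\one$ to $X_{n+1}$. Here $\C_{2n}$ is a bimodule category through $F_n$ and the symmetry of $\C_{2n+1}$. The category $\C_{2n}$ has $2^n$ simple objects, namely $X_J=\bigotimes_{j\in J}X_j$ for $J\subset\{1,\dots,n\}$. Its block decomposition is\footnote{There are $n+1$ blocks here; the number is printed as $n$ in \cite{BE}.}
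\[ \C_{2n}\simeq\C_{2n-1}\oplus\C_{2n-3}\oplus\cdots\oplus\C_1\oplus\C_0. \]
In $\C_{2n+1}$, the object $X_{n+1}\ot X_{n+1}$ is the regular $A_n$-module.

(x) If $L\in\C_{2n}$ is simple with projective cover $P_L$, then $A_n\ot P_L$ is the projective cover of $L$ in $\C_{2n+1}$ and in $\C_{2n+2}$.

(xi) $X_{n+1}^{(1)}\cong X_n$.
\end{theorem}

\section{Proof of the main theorem}

A morphism $f$ is \emph{split} if $fgf=f$ for some $g$. In a Karoubian category this means that $f$ is the direct sum of an isomorphism and a zero map. A retract of a split morphism is split.

We will also use the following consequence of the existence of projective presentations.
\begin{itemize}
\item[$(*)$] Let two functors on an abelian category with enough projectives be right exact in each of their variables. Then a natural transformation between their restrictions to projective objects extends uniquely to all objects.
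\end{itemize}

\subsection{A category of bimodules}

Let $\R$ be a $\k$-linear Karoubian rigid symmetric monoidal category with finite dimensional Hom spaces. Let $S\in\R$, and let $\cP$ be the ideal of direct summands of the objects $S\ot Z$, $Z\in\R$. The object $E=S\ot S^*$ is an algebra, with unit the coevaluation and product $1\ot\ev\ot1$. Let $\C$ be the category of $E$-bimodules in $\R$, and define
\[ \Pi\colon\R\to\C,\qquad \Pi(Z)=S\ot Z\ot S^*. \]

\begin{proposition}\label{bimod}
Suppose that $1_S\ot f$ is split for every morphism $f$ of $\R$, that $\End(S)=\k$, and that $\cP$ has finitely many indecomposable objects.

(a) $(\C,\ot_E)$ is a finite symmetric tensor category. The functor $\Pi$ is symmetric monoidal, and identifies $\cP$ with the category of projective objects of $\C$.

(b) Let $\Phi\colon\R\to\D$ be a symmetric monoidal functor to a symmetric tensor category, with $\Phi(S)\ne0$. Then $\Phi\cong\widehat\Phi\circ\Pi$ as monoidal functors, for a symmetric tensor functor $\widehat\Phi\colon\C\to\D$.
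\end{proposition}

\begin{proof}
\emph{Step 1: $\C$ is abelian.} Let $f$ be a morphism of bimodules. The unit of $E$ and the left action exhibit $f$ as a retract of $1_E\ot f$ in $\R$. So $f$ is split in $\R$. Its kernel, image and cokernel therefore exist in $\R$ and are preserved by tensoring with $E$, so they are bimodules. Hence $\C$ is abelian, and a sequence in $\C$ is exact if and only if it is split exact in $\R$.

\emph{Step 2: the tensor product.} As usual, $M\ot_EN$ is the cokernel of the bimodule map $M\ot E\ot N\to M\ot N$ given by the difference of the two actions. Tensoring with an object of $\R$ preserves cokernels. So $\C$ is monoidal with unit $E$, and $\ot_E$ is right exact in each variable. Consider the complex
\begin{equation}\label{bar}
S^*\ot E\ot S\longrightarrow S^*\ot S\xrightarrow{\ \ev\ }\one\longrightarrow0,
\end{equation}
whose first map is again the difference of the actions. Tensored on the left with $S$, it becomes the bar presentation $E\ot E\ot S\to E\ot S\to S\to0$ of the $E$-module $S$, which is split exact. Thus evaluation on the two middle factors gives isomorphisms $\Pi(Z)\ot_E\Pi(Z')\cong\Pi(Z\ot Z')$, which make $\Pi$ monoidal. In particular $\Pi(Z)$ has duals, so tensoring with it is exact. It also follows that $\Pi(\ev\ot1_Z)\colon\Pi(S^*\ot S\ot Z)\to\Pi(Z)$ is an epimorphism.

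\emph{Step 3: projective objects.} The bimodule $\Pi(S^*\ot Z\ot S)=E\ot Z\ot E$ is free, so
\[ \Hom_\C(\Pi(S^*\ot Z\ot S),N)=\Hom_\R(Z,N). \]
By Step 1 this is exact in $N$. Hence free bimodules are projective, and every bimodule $M$ is a quotient of the free bimodule $E\ot M\ot E$. For $N=\Pi(Z')$ the right hand side is $\Hom_\R(S^*\ot Z\ot S,Z')$, and the resulting bijection is the one induced by $\Pi$. Since $S$ is a summand of $S\ot S^*\ot S$, the objects of $\cP$ are the summands of the objects $S^*\ot Z\ot S$. So $\Pi$ identifies $\cP$ with the projective objects of $\C$, and $\C$ is a finite abelian category.

\emph{Step 4: the symmetry.} The symmetry of $\R$ gives natural isomorphisms $Q\ot_EQ'\cong Q'\ot_EQ$ for projective $Q,Q'$. By $(*)$ they extend to $\C$, and the axioms of a symmetry continue to hold. The functor $\Pi$ respects the symmetry on $\cP$, hence on all of $\R$, by naturality for the epimorphisms at the end of Step 2.

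\emph{Step 5: rigidity.} Any $N\in\C$ is a quotient of $\Pi(S^*)\ot_E\Pi(S)\ot_EN$. So the exact functor $\Pi(S)\ot_E-$ kills no nonzero object; it is therefore faithful and reflects exactness. In particular $\End_\C(E)$ embeds in $\End(\Pi(S))=\k$.

Write $M\in\C$ as the cokernel of a map $\Pi(f)\colon Q_1\to Q_0$ of projectives. Then $\Pi(S)\ot_EM$ is the cokernel of $\Pi(1_S\ot f)$. As $1_S\ot f$ is split, this cokernel has the form $\Pi(Z)$. So $\Pi(S)\ot_EM\ot_E-$ is exact, and hence so is $M\ot_E-$.

Now let $M'$ be the kernel of the dual map $Q_0^*\to Q_1^*$. Evaluation descends to a pairing $M'\ot_EM\to E$. For all $L,N\in\C$, the induced map
\[ \Hom(L,N\ot_EM')\to\Hom(L\ot_EM,N) \]
is bijective, since by exactness both sides are the kernel of $\Hom(L\ot_EQ_0,N)\to\Hom(L\ot_EQ_1,N)$. This says that $M'$ is dual to $M$, and (a) is proved.

\emph{Step 6: proof of (b).} Put $U=\Phi(S)$, and let $\D'$ be the category of bimodules over $\Phi(E)=U\ot U^*$ in $\D$. Since $\Phi$ preserves split exact sequences, Step 1 shows that it induces an exact monoidal functor $\C\to\D'$. As $U\ne0$, the functor $U\ot-$ on $\D$ reflects exactness, so the complex \eqref{bar} for $U$ is exact. Thus $U^*\ot_{\Phi(E)}U\cong\one$, and $Z\mapsto U\ot Z\ot U^*$ is a monoidal equivalence $\D\simeq\D'$. Let $\widehat\Phi$ be the composite $\C\to\D'\simeq\D$. Then $\widehat\Phi\circ\Pi\cong\Phi$, so $\widehat\Phi$ is symmetric on projectives, and hence symmetric by $(*)$.
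\end{proof}

\subsection{Construction of $\C_{2n}$}

For a $G$-module $M$, let $M^{(j)}$ be its pullback along the $j$-th power of the Frobenius endomorphism. For modules defined over $\mathbb F_2$ and $j=1$, this agrees with the twist of Section 2. Call $M$ \emph{even} or \emph{odd} if all its weights are so. Put
\[ \theta(M)=V\ot M^{(1)},\qquad \St_n=\theta^n(\k)=V\ot V^{(1)}\ot\cdots\ot V^{(n-1)}. \]
We need the following facts from Part II of \cite{J}.
\begin{itemize}
\item[(T1)] Tilting modules are closed under tensor products, duals and summands, and $\Ext^1_G$ vanishes between them. The module $T_{m+m'}$ is a summand of $T_m\ot T_{m'}$ (E.1--E.7).
\item[(T2)] The simple modules of highest weight less than $2^{n+1}$ are the tensor products of distinct modules among $V,V^{(1)},\dots,V^{(n)}$ (3.17).
\item[(T3)] The functor $\theta$ is an equivalence from $\Rep G$ to the category of odd modules, and $\theta(T_m)\cong T_{2m+1}$ (10.5, E.9). In particular $\St_n=T_{2^n-1}$.
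\item[(T4)] $\I_n$ is a tensor ideal in the category of tilting modules (E.8). By (T1), it is generated by $\St_n$.
\end{itemize}

Following \cite{Ne}, let $\R_n\subset\Rep G$ be the full subcategory of modules $M$ such that $\St_n\ot M$ is tilting.

\begin{lemma}\label{split}
(a) $\R_n$ contains the tilting modules, and is closed under tensor products, duals, summands and extensions. Both $\I_n$ and $\I_{n+1}$ are tensor ideals in $\R_n$.

(b) $\R_n$ contains every module whose weights are less than $2^{n+1}$.

(c) For every morphism $f$ of $\R_n$, the morphism $1_{\St_n}\ot f$ is split in $\R_n/\I_{n+1}$.
\end{lemma}

\begin{proof}
(a) The module $\St_n$ is self-dual, so it is a summand of $\St_n^{\ot3}$. Hence $\St_n\ot M\ot N$ is a summand of $\St_n\ot(\St_n\ot M)\ot(\St_n\ot N)$, which gives closure under tensor products. The other closure properties are immediate from (T1). If $P\in\I_j$ with $j\ge n$, and $M\in\R_n$, then $P\ot M$ is tilting by (T4). It lies in $\I_j$ because it is a summand of $P\ot P^*\ot(P\ot M)$.

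(b) For $0\le j\le n$, the module $\St_n\ot V^{(j)}=\theta^j(\St_{n-j}\ot V)$ is tilting by (T3). Now apply (T2) and (a).

(c) As $1_{\St_n}\ot f$ is a retract of $1_{\St_n}\ot(1_{\St_n\ot\St_n}\ot f)$, we may assume that $f$ is a map of tilting modules. Discarding summands in $\I_{n+1}$, we may assume that their weights are less than $2^{n+1}$. By (b), the kernel, image and cokernel of $1_{\St_n}\ot f$ are then tilting, so this map is split by (T1).
\end{proof}

The category $\R_n/\I_{n+1}$ is Karoubian, since idempotents lift along surjections of finite dimensional algebras. The ideal generated in it by the simple module $\St_n$ is $\I_n/\I_{n+1}$, whose indecomposables are the $2^n$ modules $T_m$ with $2^n-1\le m\le2^{n+1}-2$. So Proposition \ref{bimod} applies with $S=\St_n$. We define
\[ \C_{2n}=\{\text{bimodules over }\St_n\ot\St_n^*\text{ in }\R_n/\I_{n+1}\}. \]
We write $\Pi_n\colon\R_n\to\C_{2n}$ for the resulting symmetric monoidal functor, and put $X_n=\Pi_n(V)$. From now on the tensor product and unit of $\C_{2n}$ are written $\ot$ and $\one$.

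The category $\C_{2n}$ has $2^n$ indecomposable projectives, hence $2^n$ simple objects. We have $\C_0=\T_{1,2}=\Vec$ and $X_0=0$. More generally $\Pi_n(V^{(n)})=0$, because $\St_n\ot V^{(n)}=\St_{n+1}$. Moreover,
\begin{equation}\label{exact}
\Pi_n\text{ preserves short exact sequences of $G$-modules with terms in }\R_n,
\end{equation}
since such a sequence splits after tensoring with $\St_n$.

\subsection{Construction of $\C_{2n+1}$ and of the embeddings}

Every $G$-module is the direct sum of its even and odd parts, and the algebra $\St_{n+1}\ot\St_{n+1}^*$ is even. So $\C_{2n+2}$ is $\mathbb Z/2$-graded, and $\Pi_{n+1}$ preserves parity. We define $\C_{2n+1}$ and $\M_n$ to be the even and odd parts:
\[ \C_{2n+2}=\C_{2n+1}\oplus\M_n. \]

\begin{proposition}\label{embed}
There is a fully faithful symmetric tensor functor $\iota\colon\C_{2n}\to\C_{2n+1}$ with $\iota\Pi_n(M)\cong\Pi_{n+1}(M^{(1)})$, naturally and monoidally in $M\in\R_n$. The functor
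\[ \Theta\colon\C_{2n}\to\M_n,\qquad\Theta(N)=X_{n+1}\ot\iota(N), \]
is an equivalence.
\end{proposition}

\begin{proof}
If $M\in\R_n$ then $\St_{n+1}\ot M^{(1)}=\theta(\St_n\ot M)$ is tilting. So $\Phi(M)=\Pi_{n+1}(M^{(1)})$ defines a symmetric monoidal functor $\R_n\to\C_{2n+1}$. It kills $\St_{n+1}$, and hence $\I_{n+1}$, because $\Pi_{n+1}(V^{(n+1)})=0$. It does not kill $\St_n$, because $X_{n+1}\ot\Phi(\St_n)=\Pi_{n+1}(\St_{n+1})\ne0$. Proposition \ref{bimod}(b) now provides $\iota$.

We have $\Theta\Pi_n\cong\Pi_{n+1}\theta$. By (T3), $\theta$ identifies $\I_j$ with the odd part of $\I_{j+1}$ for each $j$. So the exact functor $\Theta$ restricts to an equivalence between the projective objects of $\C_{2n}$ and those of $\M_n$. It is therefore an equivalence. Since $\Theta$ is fully faithful and $X_{n+1}\ot-$ is faithful, $\iota$ is fully faithful.
\end{proof}

We treat $\iota$ as an inclusion. Then $\Pi_n(V^{(j)})=X_{n-j}$ for $0\le j\le n$.

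\subsection{Proof of (i)}

Every object of $\C_{2n}$ is a quotient of the image of a tilting module. It remains to show that $\Pi_n$ is fully faithful on $\T_{n+1,2}$. This is clear for $n=0$; assume it for $n$. By (T3), $\theta$ identifies $\T_{n+1,2}$ with the odd part of $\T_{n+2,2}$. As $\Theta\Pi_n\cong\Pi_{n+1}\theta$, the functor $\Pi_{n+1}$ is fully faithful on this odd part.

By rigidity, it suffices to show that $\Pi_{n+1}$ is bijective on the spaces $\Hom(\one,T_m)$ of $\T_{n+2,2}$. For $m=0$ both sides are $\k$, and for $m$ odd both vanish. For even $m>0$, the module $T_m$ is a summand of $V^*\ot T_{m-1}$, and $\Hom(\one,V^*\ot T_{m-1})=\Hom(V,T_{m-1})$ is a space of maps between odd objects. This proves (i).

\subsection{The simple objects, and proof of (v) and (vi)}\label{simples}

The object $X_{\{1,\dots,n\}}=\Theta(X_{\{1,\dots,n-1\}})$ is simple, by induction starting from $\one\in\C_0$. As in \cite{BE}, it follows that each $X_J$ is simple, because a tensor factor of a simple object is simple. By (T2), Lemma \ref{split}(b) and \eqref{exact}, each indecomposable projective $\Pi_n(T_m)$ of $\C_{2n}$ has a filtration whose quotients are zero or of the form $X_J$. So every simple object of $\C_{2n}$ is some $X_J$, and since there are $2^n$ of them, the $X_J$ are pairwise non-isomorphic.

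In $\C_{2n+2}$, the object $X_J$ is even precisely when $n+1\notin J$. Thus $\C_{2n+1}$ and $\C_{2n}$ have the same simple objects. These are self-dual because $V$ is, which gives (v).

The composition factors of $V\ot V$ are $\k,V^{(1)},\k$. So \eqref{exact} gives $X_n^2=2+X_{n-1}$ for $n\ge1$. As $X_0=0$, the formula for $\FPdim X_n$ follows by induction. Finally, $\dim X_n=\dim V=0$ in $\k$. This proves (vi).

\subsection{Proof of (vii) and (xi)}

The algebra $\wedge V=\k\oplus V\oplus\k$ is a commutative and cocommutative Hopf algebra in $\Rep G$. Its product $V\ot V\to\k$ is the symplectic form $\omega$. For $n\ge1$, the functor $\Pi_n$ is exact on the abelian category of modules with weights at most $3$. Hence $\wedge^2X_n=\Pi_n(\wedge^2V)=\one$ and $\wedge^3X_n=\Pi_n(\wedge^3V)=0$. Therefore
\[ A_n=\Pi_n(\wedge V) \]
as Hopf algebras. This also holds for $n=0$, where both sides are $\k[a]/(a^2)$ with $a$ primitive. Statement (vii) follows.

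Now let $M=V$ or $M=V\ot V$, and let $\Gamma^2M$ be the kernel of $1+s$ on $M\ot M$. The image of $1+s$ is $\wedge^2M$, and there are exact sequences
\[ 0\to\Gamma^2M\to M\ot M\to\wedge^2M\to0,\qquad0\to\wedge^2M\to\Gamma^2M\to M^{(1)}\to0. \]
The weights of $\wedge^2M$ and of $V^{(1)}$ are at most $2$, so all the terms lie in $\R_{n+1}$ by Lemma \ref{split}. Thus \eqref{exact} gives $\Pi_{n+1}(M)^{(1)}\cong\Pi_{n+1}(M^{(1)})$. That is,
\begin{equation}\label{twist}
X_{n+1}^{(1)}\cong X_n,\qquad(X_{n+1}\ot X_{n+1})^{(1)}\cong X_n\ot X_n.
\end{equation}
The first of these is (xi).

\subsection{Proof of (iii)}

In this subsection we put $X=X_{n+1}$, $Y=X\ot X$, $A=A_n$ and $\Pi=\Pi_{n+1}$. We write $A\text{-mod}$ for the category of $A$-modules in $\C_{2n}$.

\smallskip
\emph{The action of $A$.} Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. The element $h$ is fixed by $G$, and $\mathfrak{sl}_2/\k h\cong V^{(1)}$ as a $G$-module. On an even $G$-module $M$ we have $h=0$, so $e^2=f^2=ef+fe=0$. Hence the Hopf algebra
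\[ \Lambda=\wedge(e,f)=(\wedge V)^{(1)} \]
acts on $M$ by a $G$-equivariant map $\Lambda\ot M\to M$. This action is natural in $M$, is compatible with tensor products, and is trivial on Frobenius twists.

We have $\Pi(\Lambda)=A$. Applying $\Pi$, we get a natural action of $A$ on the projective objects of $\C_{2n+1}$. By $(*)$ it extends to a natural action on all objects of $\C_{2n+1}$, compatible with tensor products. For any even $M\in\R_{n+1}$, the action on $\Pi(M)$ is the image of the action on $M$, by naturality for the epimorphism in Step 2 of Proposition \ref{bimod}. In particular $A$ acts trivially on the objects of $\C_{2n}$, as these are quotients of objects $\Pi(M^{(1)})$.

\smallskip
\emph{The functor $F$.} Let $A$ act trivially on $X$. For $Z\in\C_{2n+1}$, the product $Z\ot X$ is then an $A$-module lying in $\M_n$. The equivalence $\Theta$ commutes with tensoring by $A$, so it identifies $A\text{-mod}$ with the category of such modules. We obtain an exact faithful functor $F\colon\C_{2n+1}\to A\text{-mod}$, with natural isomorphisms of $A$-modules
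\[ \varphi_Z\colon Z\ot X\to X\ot F(Z). \]
For $Z\in\C_{2n}$ we may take $F(Z)=Z$, with trivial action, and $\varphi_Z=s$. There is a unique isomorphism of $A$-modules $\gamma\colon F(Z)\ot F(Z')\to F(Z\ot Z')$ such that
\begin{equation}\label{gamma}
\varphi_{Z\ot Z'}=(1\ot\gamma)(\varphi_Z\ot1)(1\ot\varphi_{Z'}).
\end{equation}
For a triple product, both composites in the associativity axiom for $\gamma$ are determined by the same product of three maps $\varphi$. So they agree, and $F$ is a tensor functor.

\begin{proposition}\label{equiv}
The functor $F$ is an equivalence, and $F(Y)$ is the regular $A$-module.
\end{proposition}

\begin{proof}
For $N\in\C_{2n}$, the self-duality of $X$ and the equivalence $\Theta$ give
\begin{equation}\label{adj}
\Hom(Y\ot N,Z)\cong\Hom(X\ot N,Z\ot X)\cong\Hom_{\C_{2n}}(N,F(Z)).
\end{equation}
We claim that the unit $N\to F(Y\ot N)$ of this adjunction extends to an isomorphism of modules $A\ot N\to F(Y\ot N)$. After applying $\Theta$ and reordering factors, the latter map becomes $\Pi(\mu)\ot1_N$, where
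\[ \mu\colon\Lambda\ot V\to(V\ot V)\ot V,\qquad\lambda\ot v\mapsto\lambda(v\ot x)\ot y+\lambda(v\ot y)\ot x. \]
Here $x,y$ is the basis of $V$ with $ey=x$ and $fx=y$, so that $x\ot y+y\ot x$ is the coevaluation. The elements $e,f,ef$ send $x\ot y$ to
\[ x\ot x,\qquad y\ot y,\qquad x\ot y+y\ot x. \]
So the radical of the $\Lambda$-module $V\ot V$ is $\Ker\omega$. Since $(\omega\ot1)\mu(1\ot v)=v$, Nakayama's lemma shows that $\mu$ is onto. Both sides have dimension $8$, so $\mu$ is bijective and the claim holds.

Taking $N=\one$ gives $F(Y)\cong A$. In general, the claim and \eqref{adj} show that $F$ is bijective on $\Hom(Y\ot N,Z)$. Let $N$ be a projective generator of $\C_{2n}$. Then $Y\ot N$ is a projective generator of $\C_{2n+1}$, by \eqref{adj} and because $F$ is exact and faithful. Its image $A\ot N$ is a projective generator of $A\text{-mod}$ with the same endomorphism algebra. Hence the exact functor $F$ is an equivalence.
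\end{proof}

\emph{The triangular structure.} We identify $\C_{2n+1}$ with $A\text{-mod}$ by means of $F$, and let $F_n$ be the forgetful functor. The symmetry of $\C_{2n+1}$ takes the form $s\circ\rho_{Z,Z'}$, where $s$ is the symmetry of $\C_{2n}$ and $\rho_{Z,Z'}$ is a natural automorphism of $Z\ot Z'$.

If $Z$ or $Z'$ is a trivial module, then $\varphi$ is the symmetry on that factor, and \eqref{gamma} gives $\rho_{Z,Z'}=1$. So for trivial modules $N,N'$, the hexagon axioms show that $\rho_{A\ot N,A\ot N'}$ is $\rho_{A,A}$ applied to the two copies of $A$. Every module is a quotient of a free one. Therefore $\rho$ is the action of the element $R\colon\one\to A\ot A$ obtained by applying $\rho_{A,A}$ to the unit. Evaluated on regular modules, the axioms of a symmetry become
\[ (\Delta\ot1)R=R_{13}R_{23},\qquad(1\ot\Delta)R=R_{13}R_{12},\qquad R_{21}R=1\ot1. \]
Thus $R$ is a triangular structure. By (ii), which is proved in \S\ref{nofunctor} without using $R$, the functor $F_n$ is not symmetric, so $R\ne1\ot1$. Together with \S\ref{simples}, this proves (iii).

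\subsection{Proof of (iv), (viii), (ix) and (x)}

The free module $A_n\ot P_L$ is projective, and $\Hom_{A_n}(A_n\ot P_L,L')=\Hom(P_L,L')$ for every simple $L'$. So it is the projective cover of $L$ in $\C_{2n+1}$. It remains so in $\C_{2n+2}$, of which $\C_{2n+1}$ is a direct summand. This is (x).

We prove (viii) by induction, the case $n=0$ being clear. For $n\ge1$, the projective cover $P_\one$ in $\C_{2n}$ is also the one in $\C_{2n-1}$, so it involves every $X_J$ with $n\notin J$. As $A_n$ contains $\one$ and $X_n$, the object $A_n\ot P_\one$ involves every simple object.

By \eqref{gamma}, the isomorphisms $\varphi_Z\ot1\colon Z\ot\Theta(N)\to\Theta(F_n(Z)\ot N)$ make $\Theta$ an equivalence of left $\C_{2n+1}$-module categories. On both sides the right action is obtained from the left one by the symmetry, so $\Theta$ is an equivalence of bimodule categories. Iterating $\C_{2n}\simeq\C_{2n-1}\oplus\C_{2n-2}$ and using (viii) gives the block decomposition. The rest of (ix) is contained in \S\ref{simples} and Proposition \ref{equiv}.

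Recall that the Frobenius--Perron dimension of a finite tensor category is the sum of $\FPdim(L)\FPdim(P_L)$ over its simple objects $L$. By (x) and (vii),
\[ \FPdim\C_{2n+1}=4\cos^2(\pi/2^{n+2})\FPdim\C_{2n}. \]
By Proposition \ref{embed}, the contribution of $\M_n$ to $\FPdim\C_{2n+2}$ is $\FPdim(X_{n+1})^2\FPdim\C_{2n}$, which is the same number. So $\FPdim\C_{2n+2}=2\FPdim\C_{2n+1}$, and the formulas in (iv) follow by induction from $\FPdim\C_0=1$. They agree with the dimensions of the Verlinde categories. Indeed, for $N$ a power of $2$ the sum of $\sin^2(j\pi/N)$ over $0<j<N$ is $N/2$, and for $N\ge4$ the odd $j$ contribute $N/4$.

\subsection{Proof of (ii)}\label{nofunctor}

Tensor functors preserve Frobenius--Perron dimensions \cite[Proposition 4.5.7]{EGNO}. The number $d_n=\FPdim X_n=2\cos(\pi/2^{n+1})$ has degree $2^n$ over $\mathbb Q$. By (vi) and \S\ref{simples}, the dimension of every object of $\C_{2n+1}$ lies in $\mathbb Z[d_n]$, which does not contain $d_{n+1}$. So there is no tensor functor $\C_{2n+2}\to\C_{2n+1}$.

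Suppose that $H\colon\C_{2n+1}\to\C_{2n}$ is a symmetric tensor functor. The map $\FPdim\colon\Gr(\C_{2n})\to\mathbb Z[d_n]$ is a surjection of free abelian groups of rank $2^n$, so it is injective. Hence $H(X_n)\cong X_n$, and the object $W=H(X_{n+1}\ot X_{n+1})$ has class $2+X_n$. By \eqref{twist},
\[ W^{(1)}\cong H(X_n\ot X_n)\cong X_n\ot X_n. \]
We show that this is impossible.

If $n=0$, then $W=\k^2$ has nonzero twist, whereas $X_0=0$.

If $n=1$, then $\C_2$ is the direct sum of $\k[a]/(a^2)\text{-mod}$ and $\Vec$. Its indecomposables are $\one$, $X_1$ and the regular module $X_1\ot X_1$. By \eqref{twist} their twists are $\one$, $0$ and $0$. So $W^{(1)}$ is semisimple, but $X_1\ot X_1$ is not.

If $n\ge2$, then $X_n$ is a direct summand of $W$, since in $\C_{2n}$ it is odd and $\one$ is even. So $X_{n-1}=X_n^{(1)}$ is a direct summand of $X_n\ot X_n$. However,
\[ \Hom(X_{n-1},X_n\ot X_n)=\Hom(X_{n-1}\ot X_n,X_n)=0, \]
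because $X_{n-1}\ot X_n$ and $X_n$ are non-isomorphic simple objects.

This establishes (ii) and completes the proof of Theorem \ref{main}. \qed

\subsection{Remarks}

\begin{remark}
Every bimodule $M$ in $\C_{2n}$ is a summand of $\St_n\ot\St_n^*\ot M$, so its underlying object lies in $\T_{n+1,2}$. Thus $\C_{2n}$ is simply the category of $\St_n\ot\St_n^*$-bimodules in $\T_{n+1,2}$, and the larger category $\R_n$ serves only as a domain for $\Pi_n$. Applied to $\T_{n+1,2}$, Proposition \ref{bimod}(b) gives a symmetric tensor functor from $\C_{2n}$ to the category with the same name in \cite{BE}. This functor is an equivalence on projective objects, so the two constructions agree.
\end{remark}

\begin{remark}
The proof of Proposition \ref{bimod} makes no use of the characteristic. Combined with the splitting property of Steinberg modules proved in \cite{BEO,Co}, it describes $\Ver_{p^{n+1}}$, for every prime $p$, as the category of $\St_n\ot\St_n^*$-bimodules in the quotient of the tilting category by $\St_{n+1}$.
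\end{remark}

\end{document}
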